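# A short proof of the quasidensity criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a real Banach space, and let $f$ be a lower semicontinuous convex function on $E\times E^*$ that dominates the duality product. Simons's primal and dual criteria say when the set on which $f$ equals the duality product is quasidense. Earlier proofs find approximate coincidence points, correct them by an iteration, and then estimate the effect of the correction. We obtain the required point directly, from one application of Ekeland's principle and one application of the subdifferential sum rule.

## 1. Introduction

### The theorem

Let $B=E\times E^*$, with $\|(x,x^*)\|^2=\|x\|^2+\|x^*\|^2$. Its dual is $B^*=E^*\times E^{**}$, normed in the same way, under the pairing
$$\langle (x,x^*),(y^*,y^{**})\rangle=\langle x,y^*\rangle+\langle x^*,y^{**}\rangle .$$
Writing $\hat x$ for the image of $x$ in $E^{**}$, put
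$$L(x,x^*)=(x^*,\hat x),\qquad q(x,x^*)=\langle x,x^*\rangle,\qquad Q(y^*,y^{**})=\langle y^*,y^{**}\rangle,$$
and let $r=q+\frac12\|\cdot\|^2$. Then $r\ge0$. A set $A\subset B$ is *quasidense* if
$$\inf_{a\in A}r(a-c)=0\qquad\text{for every }c\in B.$$
For $f\ge q$, let $\operatorname{coinc}[f]=\{b\in B: f(b)=q(b)\}$. The Fenchel conjugate of $f$ is $f^*(p)=\sup_b[\langle b,p\rangle-f(b)]$.

**Theorem.** *Let $f:B\to(-\infty,\infty]$ be proper, convex and lower semicontinuous, and suppose that $g:=f-q\ge0$. The following are equivalent.*

- **(a)** *$\operatorname{coinc}[f]$ is quasidense.*
- **(b)** *$\inf_{b\in B}\,[g(b)+r(b-c)]\le0$ for every $c\in B$.*
- **(c)** *$f^*\ge Q$ on $B^*$.*

Here (a)⇔(b) is the primal criterion of Simons [10, Theorem 4.4], since his expression $f_c(b)+\frac12\|b\|^2$ equals $g(b+c)+r(b)$. The equivalence (a)⇔(c) is his dual criterion [10, Theorem 4.8]. These two results and the "theorem of the three functions" (Corollary 1 below) are what he calls the pivotal results of [10].

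### Earlier proofs

Marques Alves and Svaiter [5] showed that (c) implies (b), a Brøndsted–Rockafellar estimate, and the maximal monotonicity of $\operatorname{coinc}[f]$. In [6] they proved (b)⇔(c), and the proof of Theorem 1.2 there contains the passage to (a). Voisei and Zălinescu [13] shortened the argument of [5]. Building on their proof, Simons established the criteria in terms of quasidensity, first in the more general Banach SN spaces [8] and then directly [10]. He returns to the maximally monotone case in [11].

The simplest proofs of the Theorem that I know are those of [8, 10], which follow [13]. Like [5, 6], they prove the difficult implication (c)⇒(a) in five stages.

1. Show that the hypotheses survive translation, and apply Fenchel duality at every centre $c$ to obtain (b).
2. Show that near a point where $g$ is small there is a point where $g$ is much smaller.
3. Iterate stage 2 with summable tolerances, and pass to a limit at which $g=0$.
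4. Show that the approximate minimizers in (b) are bounded.
5. Use this bound and a continuity estimate for $r$ to show that the iteration has changed $r(\cdot-c)$ only slightly.

### What is new

The statements in this paper are known. The contribution is a direct proof of (c)⇒(a). Given $c$ and $\delta>0$, we apply Ekeland's principle to
$$\Phi=\sqrt{\,2g+\big(r(\cdot-c)-\delta\big)_+^2\,},\qquad s_+:=\max\{s,0\}.$$
The zeros of $\Phi$ are exactly the points we want. We show that the Ekeland point is a zero by evaluating (c) at a single functional.

Substituting Ekeland's principle for stage 3 alone would leave the other four stages in place. It is the choice of $\Phi$ that removes them. The centre $c$ never moves, condition (b) is not used, and there is no approximate solution to correct. So we need no translation lemma, step estimate, boundedness lemma or uniform continuity estimate. The other two implications in the cycle (a)⇒(b)⇒(c)⇒(a) are elementary inequalities.

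Several ingredients are borrowed.

- Square-root penalties of this shape are standard in proofs of multiplier rules by Ekeland's principle; see [4].
- A variational principle followed by the sum rule gives the short proof in [9] that subdifferentials are quasidense. That proof works with a potential on $E$, which a general $f$ does not provide.
- Simons speculated in the introduction to [8] that his iteration is related to Ekeland's principle.
- Our proof of (b)⇒(c) condenses the computations of [6] and [10, Lemmas 3.3 and 3.4].

## 2. Tools

The proof of the Theorem uses two textbook results, valid in any Banach space $B$.

**Ekeland's principle** [2]. *Let $\Phi:B\to[0,\infty]$ be lower semicontinuous, $\Phi(b_0)<\infty$ and $\varepsilon>0$. Then there is $a\in B$ such that*
$$\Phi(a)+\varepsilon\|a-b_0\|\le\Phi(b_0),\qquad \Phi(b)\ge\Phi(a)-\varepsilon\|b-a\|\quad(b\in B).$$

This is the only place where the proof of the Theorem uses completeness, so we recall the usual argument. The sets $S(u)=\{b:\Phi(b)+\varepsilon\|b-u\|\le\Phi(u)\}$ are closed, and $b\in S(u)$ implies $S(b)\subset S(u)$. Choose $b_{n+1}\in S(b_n)$ with $\Phi(b_{n+1})<\inf_{S(b_n)}\Phi+2^{-n}$. Then $\varepsilon\|b-b_{n+1}\|<2^{-n}$ on $S(b_{n+1})$. Hence the sets $S(b_n)$ shrink to a point $a\in S(b_0)$, and $S(a)=\{a\}$.

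**The sum rule** [7]. *If $f$ is proper and convex, and $k$ is real-valued, convex and continuous, then $\partial(f+k)=\partial f+\partial k$.*

We also use two facts that are immediate from the definitions. For $b\in B$ and $p\in B^*$,
$$Q(Lb+p)=q(b)+\langle b,p\rangle+Q(p),\qquad Q(p)\ge-\tfrac12\|p\|^2. \tag{1}$$
In particular $Q\circ L=q$, and the derivative of $q$ at $b$ is $Lb$. Replacing $p$ by $-p$ and adding $g(b)$ gives
$$g(b)+Q(Lb-p)=Q(p)-\big[\langle b,p\rangle-f(b)\big]. \tag{2}$$

## 3. Proof of the Theorem

### (a)⇒(b)

Restrict the infimum to $\operatorname{coinc}[f]$, where $g=0$.

### (b)⇒(c)

Let $p=(y^*,y^{**})$ and $\eta>0$. Choose $w^*\in E^*$ with $\|w^*\|\le\|y^{**}\|$ and $\langle w^*,y^{**}\rangle\ge\|y^{**}\|^2-\eta$, and put $c=(0,y^*+w^*)$. For any $b\in B$, writing $b-c=(x,u^*)$, we have
$$
\begin{aligned}
Q(Lb-p)&=\langle x,u^*\rangle+\langle x,w^*\rangle-\langle u^*,y^{**}\rangle-\langle w^*,y^{**}\rangle\\
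&\le r(x,u^*)+\tfrac12\|w^*\|^2+\tfrac12\|y^{**}\|^2-\langle w^*,y^{**}\rangle\\
&\le r(b-c)+\eta .
\end{aligned}\tag{3}
$$
Add $g(b)$ and take the infimum over $b$. By (2) and (b), $Q(p)-f^*(p)\le\eta$. Let $\eta\to0$.

### (c)⇒(a)

Fix $c\in B$ and $0<\delta\le\frac12$. Put
$$\rho(b)=\big(r(b-c)-\delta\big)_+,\qquad \Phi=\sqrt{2g+\rho^2}.$$
The function $\Phi$ is nonnegative, proper and lower semicontinuous. It suffices to find a zero $a$ of $\Phi$, for then $a\in\operatorname{coinc}[f]$ and $r(a-c)\le\delta$.

**Step 1: choose the point.** Take $b_0$ with $\Phi(b_0)<\inf\Phi+\delta/8$, and then $\varepsilon\in(0,\delta)$ with $\varepsilon\|b_0-c\|<\delta/8$. Let $a$ be given by Ekeland's principle, and put
$$d=a-c,\qquad \mu=\Phi(a),\qquad t=\rho(a)\in[0,\mu].$$
Since $\varepsilon\|a-b_0\|\le\Phi(b_0)-\Phi(a)<\delta/8$, we have $\varepsilon\|d\|<\delta/4$.

**Step 2: differentiate.** For every $b\in\operatorname{dom}f$,
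$$\tfrac12\Phi(b)^2-\tfrac12\mu^2\ \ge\ \mu\big(\Phi(b)-\mu\big)\ \ge\ -\varepsilon\mu\|b-a\|.$$
Thus $a$ minimizes $f-q+\frac12\rho^2+\varepsilon\mu\|\cdot-a\|$. The function $s\mapsto\frac12(s-\delta)_+^2$ is $C^1$, with derivative $t$ at $s=r(d)$. By the chain rule along rays, the function just minimized has the same one-sided directional derivatives at $a$ as the convex function
$$b\longmapsto f(b)-\langle b,La-tLd\rangle+\tfrac t2\|b-c\|^2+\varepsilon\mu\|b-a\|.$$
These derivatives lie in $[0,\infty]$, so $a$ minimizes this convex function too. The sum rule gives $p\in\partial f(a)$, and subgradients $j,e$ at $a$ of the last two terms, such that
$$La-p=L(td)+j+e,\qquad \langle d,j\rangle=t\|d\|^2,\quad\|j\|=t\|d\|,\quad\|e\|\le\varepsilon\mu .$$

**Step 3: apply (c) at $p$.** By (1),
$$
\begin{aligned}
Q(La-p)&\ge t^2q(d)+t\langle d,j+e\rangle-\tfrac12\|j+e\|^2\\
&\ge t^2q(d)+t^2\|d\|^2-t\varepsilon\mu\|d\|-\tfrac12\big(t\|d\|+\varepsilon\mu\big)^2\\
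&=t^2r(d)-2t\varepsilon\mu\|d\|-\tfrac12\varepsilon^2\mu^2 .
\end{aligned}
$$
Since $p\in\partial f(a)$, we have $f^*(p)=\langle a,p\rangle-f(a)$. Hence (c) and (2) give
$$0\ \ge\ g(a)+Q(La-p)\ \ge\ g(a)+t^2r(d)-2t\varepsilon\mu\|d\|-\tfrac12\varepsilon^2\mu^2. \tag{4}$$
Now $2\delta\le1$, and $r(d)>\delta$ unless $t=0$. So $g(a)+t^2r(d)\ge\delta\,(2g(a)+t^2)=\delta\mu^2$. As $t\le\mu$, (4) yields
$$0\ \ge\ \mu^2\big(\delta-2\varepsilon\|d\|-\tfrac12\varepsilon^2\big).$$
By Step 1, the bracket exceeds $\delta-\frac12\delta-\frac12\delta^2>0$. Therefore $\Phi(a)=\mu=0$. ∎

## 4. Consequences

For completeness, we deduce the other principal results of [10] on coincidence sets. These deductions are essentially the known ones.

For a function $h$ on $B$, write $h^@=h^*\circ L$. The first corollary does not assume lower semicontinuity.

**Corollary 1** (theorem of the three functions, [10, Theorem 4.11]). *Let $h$ be proper and convex on $B$, with $h\ge q$ and $h^*\ge Q$. Then $h^@\ge q$, and $\operatorname{coinc}[h^@]$ is closed and quasidense.*

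*Proof.* We have $h^@\ge Q\circ L=q$. The set $\operatorname{coinc}[h^@]=\{h^@-q\le0\}$ is closed because $h^@-q$ is lower semicontinuous.

Let $f$ be the lower semicontinuous hull of $h$. It is convex and has the same continuous minorants as $h$. Thus $q\le f\le h$ and $f^*=h^*$, so $\operatorname{coinc}[f]$ is quasidense by the Theorem.

Each $a\in\operatorname{coinc}[f]$ minimizes $f-q$. As in Step 2, it therefore minimizes the convex function $f-\langle\cdot,La\rangle$. Hence
$$h^@(a)=f^*(La)=\langle a,La\rangle-f(a)=q(a).$$
So $\operatorname{coinc}[h^@]$ contains the quasidense set $\operatorname{coinc}[f]$. ∎

A set $M\subset B$ is *of type (NI)* if $\inf_{m\in M}Q(Lm-p)\le0$ for all $p\in B^*$. It is *monotone* if $q(m-m')\ge0$ for all $m,m'\in M$. Its Fitzpatrick function [3] is
$$\varphi_M(b)=\sup_{m\in M}\big[\langle m,Lb\rangle-q(m)\big]=q(b)-\inf_{m\in M}q(m-b).$$

**Corollary 2** ([10, Corollary 3.7, Theorems 6.7 and 6.12]). *Every quasidense set is of type (NI). If $M$ is maximally monotone, then*
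$$M\text{ is quasidense}\iff M\text{ is of type (NI)}\iff\varphi_M^*\ge Q.$$

*Proof.* For the first assertion, take the infimum in (3) over the set and let $\eta\to0$.

If $M$ is maximally monotone, then $\inf_{m\in M}q(m-b)$ is zero for $b\in M$ and negative otherwise. So $f=\varphi_M$ satisfies the hypotheses of the Theorem, with $\operatorname{coinc}[f]=M$. If $M$ is of type (NI), taking the infimum in (2) over $b\in M$ gives $f^*\ge Q$. If $f^*\ge Q$, the Theorem shows that $M$ is quasidense. ∎

The sum theorems need, as in [10], a formula for the conjugate of a partial episum, due to Simons and Zălinescu [12]. We derive it from the **Attouch–Brezis theorem** [1]: *if $F,G$ are proper, convex and lower semicontinuous on a Banach space, and $\bigcup_{\lambda>0}\lambda(\operatorname{dom}F-\operatorname{dom}G)$ is a closed subspace, then*
$$(F+G)^*(\zeta)=\min_{\zeta_1+\zeta_2=\zeta}\big[F^*(\zeta_1)+G^*(\zeta_2)\big].$$

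Let $\pi_1,\pi_2$ be the projections of $B$ onto $E$ and $E^*$.

**Corollary 3** ([10, Theorems 5.2 and 5.4]). *Let $f_1,f_2\ge q$ be proper, convex and lower semicontinuous, with quasidense coincidence sets. Consider either of the following cases.*

*(i) The set $\bigcup_{\lambda>0}\lambda(\pi_1\operatorname{dom}f_1-\pi_1\operatorname{dom}f_2)$ is a closed subspace, and*
$$h(x,x^*)=\inf_{u^*+v^*=x^*}\big[f_1(x,u^*)+f_2(x,v^*)\big].$$

*(ii) The set $\bigcup_{\lambda>0}\lambda(\pi_2\operatorname{dom}f_1-\pi_2\operatorname{dom}f_2)$ is a closed subspace, and*
$$h(x,x^*)=\inf_{u+v=x}\big[f_1(u,x^*)+f_2(v,x^*)\big].$$

*Then $h^@\ge q$, and $\operatorname{coinc}[h^@]$ is closed and quasidense. A point $(y,y^*)$ belongs to this set exactly when:*

- *in case (i), $y^*=y_1^*+y_2^*$ with $(y,y_i^*)\in\operatorname{coinc}[f_i^@]$ for $i=1,2$;*
- *in case (ii), $\hat y=y_1^{**}+y_2^{**}$ with $f_i^*(y^*,y_i^{**})=\langle y^*,y_i^{**}\rangle$ for $i=1,2$.*

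*Proof.* The function $h$ is convex, and $h\ge q$ by bilinearity. It is proper because the two projected domains meet.

Regard $f_1,f_2,h$ as functions on $X\times Y$, where $(X,Y)=(E,E^*)$ in case (i) and $(X,Y)=(E^*,E)$ in case (ii). On $X\times Y\times Y$, let $F(z,u,v)=f_1(z,u)$ and $G(z,u,v)=f_2(z,v)$. Then
$$\operatorname{dom}F-\operatorname{dom}G=(\pi_X\operatorname{dom}f_1-\pi_X\operatorname{dom}f_2)\times Y\times Y.$$
The conjugate $F^*$ is infinite unless its third argument is zero, and $G^*$ is infinite unless its second argument is zero. So the Attouch–Brezis theorem gives, for $(\xi,\omega)\in X^*\times Y^*$,
$$h^*(\xi,\omega)=(F+G)^*(\xi,\omega,\omega)=\min_{\xi_1+\xi_2=\xi}\big[f_1^*(\xi_1,\omega)+f_2^*(\xi_2,\omega)\big].$$
By the Theorem, $f_i^*\ge Q$. Since $Q$ is bilinear, $h^*\ge Q$. Equality holds at $(\xi,\omega)$ exactly when some decomposition has $f_i^*=Q$ at $(\xi_i,\omega)$ for both $i$. At the point $L(y,y^*)$ this is the stated description, and Corollary 1 gives the remaining assertions. ∎

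## 5. Two by-products

The earlier proofs yield two further facts along the way. Both remain available.

**The distance estimate.** Assume (c). Apply Ekeland's principle with $\rho$ replaced by $0$, for any $b_0\in\operatorname{dom}f$ and any $\varepsilon\in(0,1)$. Step 2 and the derivation of (4) hold with $t=0$, and (4) reads $0\ge\frac12(1-\varepsilon^2)\mu^2$. So $a\in\operatorname{coinc}[f]$ and $\varepsilon\|a-b_0\|\le\sqrt{2g(b_0)}$. Letting $\varepsilon\to1$ gives
$$\operatorname{dist}\big(b_0,\operatorname{coinc}[f]\big)\le\sqrt{2\,(f-q)(b_0)},$$
which is the distance bound contained in [5, Theorem 3.4].

**Bounded approximating points** ([10, Remark 4.5]). Since $f$ has a continuous affine minorant, the function
$$g(b)+r(b-c)=f(b)-\langle b,Lc\rangle+q(c)+\tfrac12\|b-c\|^2$$
tends to infinity with $\|b\|$. For fixed $c$, the points $a$ found in Section 3 therefore lie in a bounded set that does not depend on $\delta$.
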